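\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{Definition-nonum}{Definition}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb{E}}
\newcommand\Prob{\mathbf{Prob}}
\newcommand\symm{\mathfrak{S}}
\newcommand\ddeg{\operatorname{ddeg}}
\newcommand\Red{\operatorname{Red}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\one{\mathbf{1}}

\begin{document}
\title[Edge densities and balanced Rothe diagrams]
{Weak order edge densities, increasing subsequences, and balanced Rothe diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all permutations $w$ for which the expected down-degree in the weak order interval $[e,w]$ is the same under every toggle-symmetric distribution. For indecomposable $w$, this happens exactly when the minimal ways of covering the Rothe diagram by rows and columns satisfy one linear equation. The result extends theorems of Reiner, Tenner, and Yong and of Hopkins on coincidental down-degree expectations (CDE). We also show that all vexillary permutations of a given shape are CDE only if that shape is balanced, although a single vexillary, or even dominant, permutation of unbalanced shape can be CDE. The main tool expresses expected down-degree through a random maximal increasing subsequence of $w$.
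\end{abstract}

\maketitle

\section{Introduction}

For an element $u$ of a finite poset $L$, let $\ddeg(u)$ count the elements that $u$ covers. Write $\EE(X_L)$ for the mean of $\ddeg$ under the uniform distribution; this is the \emph{edge density} of $L$. Write $\EE(Y_L)$ for its mean when each element is weighted by the number of maximal chains containing it. Following Reiner, Tenner, and Yong \cite{RTY}, call $L$ \emph{CDE} if $\EE(X_L)=\EE(Y_L)$.

This paper concerns the lower intervals $[e,w]$ of the right weak order on $\symm_n$. Both distributions above are \emph{toggle-symmetric} on such an interval, and $[e,w]$ is called \emph{tCDE} if all toggle-symmetric distributions give $\ddeg$ the same mean (Definition~\ref{def:tcde}). Thus tCDE implies CDE. The following results are known.

\begin{itemize}
\item The interval $[e,w]$ is CDE when $w$ is dominant, Grassmannian, or inverse Grassmannian and its shape is a rectangular staircase \cite[Theorem 1.1(c)]{RTY}. The same was conjectured for all vexillary $w$ of such a shape \cite[Conjecture 1.2]{RTY}.
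\item Chan, Haddadan, Hopkins, and Moci \cite{CHHM} introduced toggle-symmetry, and showed that an interval of Young's lattice is tCDE when its skew shape is \emph{balanced}. This means that the shape is connected and its outward corners lie on the antidiagonal of its bounding rectangle.
\item Hopkins \cite{Hopkins} proved the conjecture. More generally, he showed that $[e,w]$ is tCDE whenever $w$ is \emph{skew vexillary} of balanced shape, that is, whenever its Rothe diagram becomes a balanced skew shape after permuting rows and columns.
\end{itemize}

These are all sufficient conditions. We give one that is necessary and sufficient, with no hypothesis on $w$.

The \emph{Rothe diagram} $D(w)$ has a cell in row $z$ and column $y$ whenever $y<z$ and the letter $z$ precedes the letter $y$ in $w$. (We index a row by its letter rather than by its position.) A permutation is \emph{vexillary of shape $\lambda$} exactly when $D(w)$ becomes the Ferrers diagram of $\lambda$ after permuting rows and columns \cite[Chapter I]{Macdonald}. Call $w\in\symm_n$ \emph{indecomposable} if $\{w(1),\ldots,w(k)\}\neq\{1,\ldots,k\}$ for $0<k<n$. Every permutation is uniquely a direct sum of indecomposable ones.

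\begin{Definition-nonum}
A \emph{line cover} of a diagram, of \emph{type} $(i,j)$, is a set of $i$ rows and $j$ columns that together contain every cell. A diagram with $A\geq1$ nonempty rows and $B\geq 1$ nonempty columns is \emph{balanced} if every inclusion-minimal line cover has a type satisfying
$$\frac iA+\frac jB=1.$$
\end{Definition-nonum}

For a Ferrers diagram this agrees with the notion in \cite{CHHM}; see Section~\ref{sec:vex}.

\begin{Theorem}\label{thm:main}
Let $w\in\symm_n$ with $n\geq2$.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $w$ is indecomposable, then $[e,w]$ is tCDE if and only if $D(w)$ is balanced.
\item In general, $[e,w]$ is tCDE if and only if every indecomposable summand of $w$ with more than one letter has a balanced Rothe diagram.
\item If $D(w)$ is balanced, with $A$ nonempty rows and $B$ nonempty columns, then $[e,w]$ and its dual are CDE, and for both of them
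$$\EE(X)=\EE(Y)=\frac{AB}{A+B}.$$
\end{enumerate}
\end{Theorem}

The class so obtained is strictly larger than that of Hopkins (Example~\ref{ex:new}), and every permutation occurs as a pattern in one of its members (Example~\ref{ex:syt}).

Our second result concerns the CDE property itself. It identifies the exact range of shapes for which the conclusion of \cite[Conjecture 1.2]{RTY} is true.

\begin{Theorem}\label{thm:vex}
For a nonempty partition $\lambda$, the following are equivalent.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item The shape $\lambda$ is balanced.
\item The interval $[e,w]$ is tCDE for some vexillary $w$ of shape $\lambda$.
\item The interval $[e,w]$ is CDE for every vexillary $w$ of shape $\lambda$.
\item The edge density of $[e,w]$ is the same for every vexillary $w$ of shape $\lambda$.
\end{enumerate}
\end{Theorem}

That (a) implies the other three is due to Hopkins \cite{Hopkins}. Our contribution is the three converses.

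Let $\Red(w)$ be the set of reduced words for $w$, and $\Red^{(+1)}(w)$ the set of its \emph{nearly reduced words}, the $0$-Hecke words of length $\ell(w)+1$. It is shown in \cite[\S4]{RTY} that $\#\Red^{(+1)}(w)=(\ell(w)+1)\,\EE(Y_{[e,w]})\,\#\Red(w)$. Also, the uniform distribution on an orbit of rowmotion is toggle-symmetric \cite[\S6]{Hopkins}. The proof of Theorem~\ref{thm:main}(c) applies to all toggle-symmetric distributions, so we obtain the following.

\begin{Corollary}
If $D(w)$ is balanced, then
$$\#\Red^{(+1)}(w)=(\ell(w)+1)\,\frac{AB}{A+B}\,\#\Red(w),$$
and the number of descents has average $AB/(A+B)$ on every rowmotion orbit in $[e,w]$.
\end{Corollary}

It is natural to hope that tCDE can be replaced by CDE in Theorem~\ref{thm:main}(a), or ``every'' by ``some'' in Theorem~\ref{thm:vex}(c). Both statements are false, even for dominant permutations. Among hook shapes the exceptions are governed by a divisibility condition, and $w=263145$ is one of them. We do not classify such numerical coincidences in general.

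Section~\ref{sec:toggles} reviews toggles. Section~\ref{sec:chains} gives a formula for the expected down-degree that is valid for every $w$, and deduces that balance is sufficient. Section~\ref{sec:nec} proves that it is necessary. Theorem~\ref{thm:vex} is proved in Section~\ref{sec:vex}, and the counterexamples are in Section~\ref{sec:counter}.

\section{An overview of the tCDE property}\label{sec:toggles}

Fix $w\in\symm_n$. For letters $x<x'$ in $[n]=\{1,\ldots,n\}$, write
$$x<_P x'\ \text{ if $x$ precedes $x'$ in $w$},\qquad x\prec x'\ \text{ if $x'$ precedes $x$ in $w$}.$$
Both relations are partial orders, and two distinct letters are comparable in exactly one of them. The first is the \emph{noninversion poset} $P$ of $w$. The words \emph{chain}, \emph{ideal}, and \emph{incomparable}, and the symbol $\lessdot$ between letters, refer to $P$. Chains are increasing subsequences of $w$, and $[e,w]$ is the set of linear extensions of $P$ \cite[\S5.2]{RTY}. For $u\in[e,w]$, the number $\ddeg(u)$ is the number of descents of $u$.

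Adjoin to $P$ a least element $\hat0=0$ and a greatest element $\hat1=n+1$, and place these at the two ends of each $u\in[e,w]$ and of each maximal chain. A \emph{step} of $u$ is a pair of consecutive letters $xx'$. Every step satisfies exactly one of $x\lessdot x'$, $x\prec x'$, and $x\succ x'$.

An edge of the Hasse diagram of $[e,w]$ replaces a step $yz$, where $y\prec z$, by $zy$. Its \emph{label} is
$$\gamma=(y,z,S),\qquad S=\{x: y<x<z \text{ and $x$ lies to the left of the two swapped letters}\}.$$
This is the canonical labeling by join-irreducible elements \cite{Barnard}, written in terms of Reading's arcs \cite{Reading}, and it is the labeling used in \cite{Hopkins}. Let $T^+_\gamma(u)$ be $1$ if an edge of $[e,w]$ labeled $\gamma$ goes up from $u$, and $0$ otherwise. Define $T^-_\gamma(u)$ in the same way using edges that go down.

\begin{Definition}[\cite{CHHM,Hopkins}]\label{def:tcde}
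A probability distribution on $[e,w]$ is \emph{toggle-symmetric} if $\EE(T^+_\gamma)=\EE(T^-_\gamma)$ for all $\gamma$. The interval is \emph{tCDE} if $\EE(\ddeg)$ is the same for all toggle-symmetric distributions.
\end{Definition}

The next lemma is from \cite[\S4]{Hopkins}. We include a short proof.

\begin{Lemma}\label{lem:sym}
The distributions defining $\EE(X_{[e,w]})$ and $\EE(Y_{[e,w]})$ are toggle-symmetric.
\end{Lemma}
\begin{proof}
For the uniform distribution, $\sum_uT^+_\gamma(u)$ and $\sum_uT^-_\gamma(u)$ both count the edges labeled $\gamma=(y,z,S)$.

Now take a maximal chain $(u^0,\ldots,u^\ell)$ of $[e,w]$ with a marked element $u^a$ such that $T^+_\gamma(u^a)=1$. Let the edge from $u^b$ to $u^{b+1}$ be the one that swaps $y$ and $z$, so $b\geq a$. In $u^a$, each $x$ with $y<x<z$ is already inverted with $y$ if it lies on the left, and with $z$ if it lies on the right. Inversions persist along the chain, so this edge has label $\gamma$. Let $\tau$ exchange the letters $y$ and $z$. The sequence
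$$(u^0,\ldots,u^a,\tau u^a,\ldots,\tau u^b=u^{b+1},u^{b+2},\ldots,u^\ell)$$
goes from $e$ to $w$ by $\ell=\ell(w)$ adjacent swaps, so it is again a maximal chain. Mark its element $u^{b+1}$, which has $T^-_\gamma=1$. The same construction read from the top down gives the inverse map.
\end{proof}

Identities of the following kind are the standard certificates for tCDE \cite{Hopkins,DHPP}. For some families of distributive lattices, the spaces of such identities are studied in \cite{ADM}.

\begin{Lemma}\label{lem:linear}
The interval $[e,w]$ is tCDE if and only if there are real numbers $c$ and $c_\gamma$ with
\begin{equation}\label{eq:cert}
\ddeg=c+\sum_\gamma c_\gamma\,(T^+_\gamma-T^-_\gamma).
\end{equation}
\end{Lemma}
\begin{proof}
Clearly \eqref{eq:cert} implies tCDE. Conversely, let $c$ be the common expectation, and let $\nu$ be a signed measure annihilating every $T^+_\gamma-T^-_\gamma$. Adding a small multiple of $\nu$ to the uniform distribution and normalizing gives a toggle-symmetric distribution. Hence $\nu$ annihilates $\ddeg-c$, and so $\ddeg-c$ lies in the span of the $T^+_\gamma-T^-_\gamma$.
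\end{proof}

\section{Increasing subsequences and expected down-degree}\label{sec:chains}

For a maximal chain $C$ of $P$, define the letters \emph{above} and \emph{below} $C$ by
$$\mathcal A(C)=\{z: z\succ x\text{ for some }x\in C\},\qquad \mathcal B(C)=\{y: y\prec x\text{ for some }x\in C\}.$$
Because $C$ is maximal and $\prec$ is transitive, each letter of $[n]$ lies in exactly one of $C$, $\mathcal A(C)$, and $\mathcal B(C)$. The \emph{type} of $C$ is $(\#\mathcal A(C),\#\mathcal B(C))$.

\begin{Lemma}\label{lem:covers}
Taking the rows $\mathcal A(C)$ and the columns $\mathcal B(C)$ gives a bijection from maximal chains of $P$ to minimal line covers of $D(w)$.
\end{Lemma}
\begin{proof}
If $y\prec z$ and $z\notin\mathcal A(C)$, then $z\in C\cup\mathcal B(C)$, so $y\in\mathcal B(C)$. Thus we have a line cover. It is minimal: a row $z\in\mathcal A(C)$ contains a cell whose column is in $C$, and likewise for columns. The map is injective since $C$ is the set of unused letters.

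Conversely, let rows $\mathcal A$ and columns $\mathcal B$ form a minimal line cover. By minimality, each $z\in\mathcal A$ has some $y\prec z$ with $y\notin\mathcal B$, and each $y\in\mathcal B$ has some $z\succ y$ with $z\notin\mathcal A$. A letter $x\in\mathcal A\cap\mathcal B$ would therefore give $y\prec x\prec z$ with the cell in row $z$ and column $y$ uncovered. So $\mathcal A\cap\mathcal B=\varnothing$. The set $C=[n]\setminus(\mathcal A\cup\mathcal B)$ contains no pair $y\prec z$, so it is a chain.

Given $z\in\mathcal A$, take the smallest $y\prec z$ with $y\notin\mathcal B$. If $y$ were in $\mathcal A$ there would be a smaller one, so $y\in C$. Thus every letter of $\mathcal A$ is above $C$, and similarly every letter of $\mathcal B$ is below $C$. Hence $C$ is maximal, $\mathcal A=\mathcal A(C)$, and $\mathcal B=\mathcal B(C)$.
\end{proof}

The next result holds for every permutation. It plays the role that the formula with corner corrections in \cite[Theorem 1.2]{CHHM} plays for skew shapes. The idea of obtaining a flow on a Hasse diagram from linear extensions goes back to Edelman, Hibi, and Stanley \cite{EHS}.

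\begin{Theorem}\label{thm:chain}
Let $u$ have a toggle-symmetric distribution on $[e,w]$. Then there is a random maximal chain $C$ of $P$ such that, for every covering relation $x\lessdot x'$, including those at $\hat0$ and $\hat1$,
\begin{equation}\label{eq:flow}
\Prob(x,x'\in C)=\Prob(xx'\text{ is a step of }u).
\end{equation}
For any such random chain,
$$\EE(\ddeg)=\EE(\#\mathcal A(C))=\EE(\#\mathcal B(C)).$$
\end{Theorem}
\begin{proof}
Let $F(x,x')$ be the probability that $xx'$ is a step of $u$. Summing toggle-symmetry over $S$ gives $F(y,z)=F(z,y)$ whenever $y\prec z$. Each $x\in[n]$ begins one step and ends one step, so cancelling the incomparable pairs leaves
$$\sum_{x'\lessdot x}F(x',x)=\sum_{x'\gtrdot x}F(x,x').$$
Thus $F$ restricts to a unit flow from $\hat0$ to $\hat1$ on the Hasse diagram. Walk upward from $\hat0$, choosing each edge with probability proportional to its flow. The resulting chain satisfies \eqref{eq:flow}.

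Fix $z\in[n]$, and call a letter \emph{low} if it is less than $z$ as an integer. Read $u$ from $\hat0$ until reaching $z$. The number of steps that leave the low letters, minus the number that enter them, equals $1$. We take expectations, sorting these steps into three kinds.
\begin{itemize}
\item \emph{A step from a low letter $x$ to $z$.} Here $x\prec z$ or $x\lessdot z$. The contribution is $\sum_{y\prec z}F(y,z)+\Prob(z\in C)$.
\item \emph{A step $yy'$ or $y'y$, where $y\prec y'$ and $y<z<y'$.} Such a step is read if and only if its label $(y,y',S)$ has $z\notin S$. The two directions count with opposite signs, so toggle-symmetry makes the contribution $0$.
\item \emph{A step $xx'$, where $x\lessdot x'$ and $x<z<x'$.} The letter $z$ cannot lie between $x$ and $x'$ in $w$. If it follows $x'$ in $w$, then $x<_Pz$ and $z\prec x'$. In this case the step is read whenever it occurs, and $z$ is below every maximal chain containing $x$ and $x'$. Otherwise $z<_Px'$ and $z\succ x$. Then the step is never read, and $z$ is above every such chain. A maximal chain avoiding $z$ has exactly one covering relation with $x<z<x'$, so the contribution is $\Prob(z\in\mathcal B(C))$.
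\end{itemize}
It follows that
$$\sum_{y\prec z}F(z,y)=\sum_{y\prec z}F(y,z)=1-\Prob(z\in C)-\Prob(z\in\mathcal B(C))=\Prob(z\in\mathcal A(C)).$$
The left side is the probability that $z$ is the larger letter of a descent. Summing over $z$ gives $\EE(\ddeg)=\EE(\#\mathcal A(C))$.

Finally, reverse all words and replace each letter $x$ by $n+1-x$. This preserves $\ddeg$, toggle-symmetry, and \eqref{eq:flow}, and it exchanges $\mathcal A$ with $\mathcal B$. The second equality follows.
\end{proof}

\begin{Corollary}\label{cor:suff}
If $D(w)$ is balanced, then every toggle-symmetric distribution has $\EE(\ddeg)=AB/(A+B)$.
\end{Corollary}
\begin{proof}
By Lemma~\ref{lem:covers}, every maximal chain has $\#\mathcal A(C)/A+\#\mathcal B(C)/B=1$. Take expectations.
\end{proof}

\begin{Example}\label{ex:new}
Let $w=3\ 4\ 5\ 2\ \ 7\ 8\ 9\ 6\ \ 11\ 12\ 13\ 10\ \ 1$, so that $A=12$ and $B=4$. The chain $\{1\}$ has type $(12,0)$. Any other maximal chain selects, from each of the three blocks of four letters, either the first three letters or the last one. If it makes the first choice $k$ times, its type is $(9-3k,k+1)$. So $D(w)$ is balanced and $\EE(X)=\EE(Y)=3$.

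This $w$ is not skew vexillary. Rows $3$, $7$, and $11$ occupy the columns $\{1,2\}$, $\{1,6\}$, and $\{1,10\}$. The rows of a skew shape are intervals, and among three intervals with a common point, one lies in the union of the other two.
\end{Example}

\begin{Example}\label{ex:syt}
If all maximal increasing subsequences of $w$ have the same length $k$, then Theorem~\ref{thm:chain} gives $\EE(\ddeg)=(n-k)/2$, so $[e,w]$ is tCDE. For instance, number the cells of an $a\times b$ rectangle by rows, and read them by columns to get $w$. Then $P$ is a product of two chains, and $[e,w]$ is the lattice of standard Young tableaux of this shape, on which Elizalde and Striker study rowmotion \cite{ES}. It is tCDE with edge density $(a-1)(b-1)/2$. When $a=b$, selecting one cell from each row and column shows that $w$ contains every pattern in $\symm_a$.
\end{Example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:nec}

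Call a diagram \emph{connected} if any two cells are joined by a sequence of cells in which consecutive ones share a row or a column.

\begin{Lemma}\label{lem:conn}
If $w$ is indecomposable, then $D(w)$ is connected.
\end{Lemma}
\begin{proof}
Let $z_1<z_2<\cdots$ be the left-to-right maxima of $w$. A nonempty column $y$ has a cell in some row $z_k$, namely that of the largest letter to the left of $y$. It therefore suffices to show that rows $z_k$ and $z_{k+1}$ share a column. All letters preceding $z_{k+1}$ are at most $z_k$. As $w$ is indecomposable, some $y<z_k$ must follow $z_{k+1}$, and both rows have a cell in column $y$.
\end{proof}

\begin{Proposition}\label{prop:nec}
If $w\in\symm_n$ is indecomposable, $n\geq2$, and $[e,w]$ is tCDE, then $D(w)$ is balanced.
\end{Proposition}
\begin{proof}
Take an identity \eqref{eq:cert}. Give a step $xx'$ of $u$ the weight
$$0\ \text{ if }x\lessdot x',\qquad -c_\gamma\ \text{ if }x\prec x',\qquad 1+c_\gamma\ \text{ if }x\succ x',$$
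where $\gamma$ labels the edge that swaps $x$ and $x'$. Then \eqref{eq:cert} says that every $u\in[e,w]$ has total weight $c$. For $x,x'\in[n]$, denote the weight by $f(K;x,x')$, where $K\subseteq[n]$ is the ideal of letters preceding $x$. It depends on $K$ only through the elements of $K$ that lie between $x$ and $x'$ as integers. For incomparable letters, $f(K;x,x')+f(K;x',x)=1$.

Write $K+x$ for $K\cup\{x\}$, and call $x\notin K$ \emph{addable} to the ideal $K$ if $K+x$ is an ideal. For such $x$, list $K$ in the order of any linear extension, append $x$, and let $\varphi_x(K)$ be the total weight of the steps in this word. This does not depend on the order chosen for $K$. Indeed, two such words can be completed in the same way to elements of $[e,w]$, the new steps have the same weights, and both totals are $c$. By construction,
\begin{equation}\label{eq:phi}
\varphi_{x'}(K+x)-\varphi_x(K)=f(K;x,x').
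\end{equation}
Moreover $\varphi_x(\varnothing)=0$ for minimal $x$, and $\varphi_x([n]\setminus\{x\})=c$ for maximal $x$.

For distinct letters $x,y$ addable to $K$, put $\psi(x,y;K)=\varphi_y(K+x)-\varphi_y(K)$. Adding the two instances of \eqref{eq:phi} gives
\begin{equation}\label{eq:psi}
\psi(x,y;K)+\psi(y,x;K)=1.
\end{equation}

\smallskip\noindent\emph{Step 1: $\psi(x,y;K)$ does not depend on $K$.}
For three distinct letters addable to $K$, let
$$H(x,y,z)=\psi(x,y;K+z)-\psi(x,y;K).$$
By \eqref{eq:psi}, $H$ is antisymmetric in its first two arguments. As a second difference of $\varphi_y$, it is symmetric in its first and third. Hence
$$H(x,y,z)=-H(y,x,z)=-H(z,x,y)=H(x,z,y)=H(y,z,x)=-H(z,y,x)=-H(x,y,z),$$
so $H=0$. Every ideal to which $x$ and $y$ are both addable arises from $\{v: v<_Px\text{ or }v<_Py\}$ by adding other letters one at a time. This proves the claim, and we now write $\psi(x,y)$.

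\smallskip\noindent\emph{Step 2: there is a number $p$ with $\psi(z,y)=p$ and $\psi(y,z)=1-p$ whenever $y\prec z$.}
Fix $z$, and let $Q$ be either $\{x:x\prec z\}$ or $\{x:x\succ z\}$. Suppose that $x,x'\in Q$ are incomparable, or that $x\lessdot x'$. Take the ideal generated by $x,x',z$ and remove these three letters. What remains is an ideal $K$, and it may be followed by $xx'z$ or by $zxx'$. Since $z$ is not between $x$ and $x'$ as an integer, \eqref{eq:phi} gives
$$0=f(K+z;x,x')-f(K;x,x')=\psi(z,x')-\psi(z,x).$$
The set $Q$ is convex in $P$, so any two comparable elements of $Q$ are joined by covering relations within $Q$. Therefore $\psi(z,\cdot)$ is constant on $Q$.

It follows that the function $\psi(z,y)=1-\psi(y,z)$ on the cells of $D(w)$ is constant along each row and along each column. By Lemma~\ref{lem:conn} it is constant.

\smallskip\noindent\emph{Step 3: every maximal chain, of type $(i,j)$ say, satisfies $pi+(1-p)j=c$.}
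Let the chain be $x_1\lessdot\cdots\lessdot x_k$, and set $x_{k+1}=\hat1$. Put $K_t=\{v\in[n]:v<_Px_t\}$ and $K_t'=K_{t+1}\setminus\{x_t\}$. These are ideals, $x_t$ is addable to both, and the letters of $K_t'\setminus K_t$ are incomparable to $x_t$. Add those letters to $K_t$ one at a time. By Step 2, each one increases $\varphi_{x_t}$ by $p$ if it is above the chain, and by $1-p$ if it is below. For $t<k$ we also have $\varphi_{x_{t+1}}(K_{t+1})=\varphi_{x_t}(K'_t)$, because the step $x_tx_{t+1}$ has weight $0$. We start at $\varphi_{x_1}(\varnothing)=0$, end at $\varphi_{x_k}(K_k')=c$, and add each letter outside the chain exactly once. This proves the claim.

\smallskip
The nonempty rows form a minimal line cover, as do the nonempty columns. By Lemma~\ref{lem:covers} and Step 3, $pA=c=(1-p)B$. Thus $c\neq0$, $p=c/A$, and $1-p=c/B$. Step 3 now says that every minimal line cover satisfies $i/A+j/B=1$.
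\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Corollary~\ref{cor:suff} together with Proposition~\ref{prop:nec}.

For (b), if $w$ is the direct sum of $w'$ and $w''$, then $[e,w]\cong[e,w']\times[e,w'']$. Down-degrees add, and the labels are the disjoint union of those of the factors. Identities \eqref{eq:cert} for the factors add to give one for the product. Conversely, one for the product restricts to one for each factor on fixing the other coordinate. Now apply Lemma~\ref{lem:linear} and (a).

Part (c) follows from Corollary~\ref{cor:suff} and Lemma~\ref{lem:sym}. The dual is included because toggle-symmetry makes the expected up-degree equal to the expected down-degree.
\end{proof}

\section{Vexillary permutations}\label{sec:vex}

Fix a partition $\lambda$ with $A\geq1$ rows and $B$ columns. In a minimal line cover, the chosen columns are exactly those meeting an unchosen row, and the chosen rows are exactly those meeting an unchosen column. So the cover consists of the first $i$ rows and the first $j$ columns, where $(i+1,j+1)$ is an outside corner cell of $\lambda$. Conversely, every outside corner cell gives a minimal line cover. List the types as
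$$(A-\alpha_k,\beta_k)\quad(0\leq k\leq r),\qquad 0=\alpha_0<\cdots<\alpha_r=A,\quad 0=\beta_0<\cdots<\beta_r=B,$$
and set
$$g_k=\frac{A-\alpha_k}{A}+\frac{\beta_k}{B}-1.$$
Then $g_0=g_r=0$, and $\lambda$ is balanced exactly when all the $g_k$ vanish.

By Lemma~\ref{lem:covers}, a vexillary $w$ of shape $\lambda$ has exactly one maximal chain $C_k$ of each type $(A-\alpha_k,\beta_k)$. Apply Theorem~\ref{thm:chain} to the uniform distribution, and put $F_k(w)=\Prob(C=C_k)$. Then
\begin{equation}\label{eq:density}
\Big(\frac1A+\frac1B\Big)\EE(X_{[e,w]})-1=\sum_{k=0}^r F_k(w)\,g_k .
\end{equation}
For each interior corner we will modify a Grassmannian permutation so as to move probability toward that corner, and away from all the others.

\subsection{Two permutations of shape $\lambda$}
Name the rows of $\lambda$ as $z_1,\ldots,z_A$ from bottom to top, and the columns as $y_1,\ldots,y_B$ from left to right. The southeast boundary of $\lambda$ lists them in the order
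\begin{equation}\label{eq:word}
y_1\cdots y_{\beta_1}\ z_1\cdots z_{\alpha_1}\ y_{\beta_1+1}\cdots y_{\beta_2}\ z_{\alpha_1+1}\cdots z_{\alpha_2}\ \cdots\ z_A .
\end{equation}
Row $z_a$ meets column $y_b$ in $\lambda$ exactly when $y_b$ comes first in this list. Identify the symbols, in this order, with $1,2,\ldots,A+B$. Then
$$w_*=z_1\cdots z_A\ y_1\cdots y_B$$
is Grassmannian of shape $\lambda$. In its noninversion poset $P_*$, the $z$'s and the $y$'s form two chains, and $z_a$ is less than $y_b$ exactly when $a\leq\alpha_k$ and $b>\beta_k$ for some $k$.

Now fix $0<h<r$, and abbreviate $\alpha=\alpha_h$ and $\beta=\beta_h$. Replace the adjacent symbols $z_\alpha y_{\beta+1}$ in \eqref{eq:word} by a single symbol $m$, renumber, and put
$$w_h=z_1\cdots z_{\alpha-1}\,z_{\alpha+1}\cdots z_A\ m\ y_1\cdots y_\beta\,y_{\beta+2}\cdots y_B .$$
In $D(w_h)$, row $m$ takes the place of row $z_\alpha$, and column $m$ takes the place of column $y_{\beta+1}$. So $w_h$ is also vexillary of shape $\lambda$. Its noninversion poset $P_h$ agrees with $P_*$ on their common letters. The letter $m$ is greater than $z_a$ for $a<\alpha$, less than $y_b$ for $b>\beta+1$, and incomparable to the rest.

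Set $z_0=\hat0$ and $y_{B+1}=\hat1$. For $k\neq h$, in either poset, $C_k$ consists of those $z_a$ with $a\leq\alpha_k$ and those $y_b$ with $b>\beta_k$ that are present. It is the only maximal chain through the covering relation $z_{\alpha_k}\lessdot y_{\beta_k+1}$. By \eqref{eq:flow}, both $F_k(w_*)$ and $F_k(w_h)$ are therefore probabilities of the event
$$E_k:\quad z_{\alpha_k}y_{\beta_k+1}\text{ is a step of }u.$$

\subsection{A correlation inequality}
We use the FKG inequality \cite{FKG} in this form: under the uniform distribution on a finite distributive lattice, a weakly increasing function and the indicator of a lower set have nonpositive covariance.

\begin{Lemma}\label{lem:fkg}
For $k\neq h$ one has $F_k(w_h)\leq F_k(w_*)$. The inequality is strict for $k=0$.
\end{Lemma}
\begin{proof}
Cut a linear extension of $P_*$ or $P_h$ into a \emph{head} ending with $z_{\alpha-1}$, a \emph{middle}, and a \emph{tail} beginning with $y_{\beta+2}$. The possible pairs (head, tail), which we call \emph{frames}, are the same for the two posets. Given the frame, the middle consists of
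$$z_{\alpha+1},\ldots,z_{\alpha+s}\quad\text{and}\quad y_{\beta-t+1},\ldots,y_\beta\qquad(0\leq s\leq A-\alpha,\ \ 0\leq t\leq\beta),$$
together with $z_\alpha$ and $y_{\beta+1}$ for $P_*$, or with $m$ for $P_h$.

For $P_*$, the middle is any shuffle of two chains, of sizes $s+1$ and $t+1$, in which $z_\alpha$ precedes $y_{\beta+1}$. For $P_h$, it is any shuffle of three chains of sizes $s$, $t$, and $1$. The numbers of middles are thus
$$G(s,t)=\binom{s+t+2}{s+1}-1\qquad\text{and}\qquad G'(s,t)=\frac{(s+t+1)!}{s!\,t!}.$$
Their ratio $\rho=G'/G$ satisfies
$$\frac1{\rho(s,t)}=\frac1{s+1}+\frac1{t+1}-\frac{s!\,t!}{(s+t+1)!}
=1-\int_0^1(1-\xi^s)\big(1-(1-\xi)^t\big)\,d\xi .$$
So $\rho$ is weakly increasing in each variable, and strictly so when the other variable is positive. Regard $s$, $t$, and $\rho$ as functions on $[e,w_*]$. Summing over frames gives
\begin{equation}\label{eq:total}
\#[e,w_h]=\sum_{u\in[e,w_*]}\rho(u).
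\end{equation}
We claim also that, for $k\neq h$,
\begin{equation}\label{eq:event}
\#\{u\in[e,w_h]:E_k\text{ holds}\}\ \leq\sum_{\substack{u\in[e,w_*]\\ E_k\text{ holds}}}\rho(u).
\end{equation}
If $k<h$ and $\alpha_k<\alpha-1$, or if $k>h$ and $\beta_k>\beta+1$, then the frame determines whether $E_k$ holds, and \eqref{eq:event} is an equality. If $\alpha_k=\alpha-1$, then $E_k$ says that the middle begins with $y_{\beta_k+1}$. For a given frame, either this is impossible in both posets, or the numbers of such middles are $G(s,t-1)$ and $G'(s,t-1)$. Their ratio is $\rho(s,t-1)\leq\rho(s,t)$. If $\beta_k=\beta+1$, then $E_k$ says that the middle ends with $z_{\alpha_k}$, and the same argument applies with $\rho(s-1,t)$. This proves \eqref{eq:event}.

The lattice $[e,w_*]$ is dual to $[\varnothing,\lambda]$ \cite[\S5.2]{RTY}, so it is distributive. Moving up in it moves $z$'s to the left of $y$'s. Hence $s$, $t$, and $\rho$ are weakly increasing. The event $E_k$ is a lower set, since it says that $y_{\beta_k}$ precedes $z_{\alpha_k}$ (if $k>0$) and that $y_{\beta_k+1}$ precedes $z_{\alpha_k+1}$ (if $k<r$). By \eqref{eq:total}, \eqref{eq:event}, and the FKG inequality,
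\begin{equation}\label{eq:two}
F_k(w_h)\ \leq\ \frac{\EE(\rho\,\one_{E_k})}{\EE(\rho)}\ \leq\ \Prob(E_k)=F_k(w_*),
\end{equation}
where the expectations are uniform on $[e,w_*]$.

It remains to prove strictness for $E_0$, the event that $y_1$ is the first letter of $u$ after $\hat0$. Note that $A-\alpha\geq1$ and $\beta\geq1$.

If $\alpha=1$, then $\alpha_0=\alpha-1$. The frame of $y_1z_1\cdots z_Ay_2\cdots y_B$ has $s\geq1$, so $\rho(s,t-1)<\rho(s,t)$ for that frame. The first inequality in \eqref{eq:two} is then strict.

If $\alpha\geq2$, let $M$ be the set on which $\rho$ is largest. It is the set where $(s,t)=(A-\alpha,\beta)$, which contains $w_*$. On $M$ the letter $z_{\alpha-1}$ precedes $y_1$, so $M$ is disjoint from the nonempty event $E_0$. For small $\varepsilon>0$, the function $\rho-\varepsilon\one_M$ is still weakly increasing. Hence
$$\Cov(\rho,\one_{E_0})\leq\varepsilon\Cov(\one_M,\one_{E_0})<0,$$
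and the second inequality in \eqref{eq:two} is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vex}]
The Rothe diagram of a vexillary $w$ of shape $\lambda$ is connected, so $w$ has just one summand with more than one letter. Theorem~\ref{thm:main} then shows that (a) is equivalent to (b) and implies (c). By \cite[Theorem 1.1(a)]{RTY}, $\EE(Y_{[e,w]})=\EE(Y_{[\varnothing,\lambda]})$ for every such $w$. So (c) implies (d).

Suppose that (a) fails, and choose $h$ with $|g_h|$ as large as possible. Then $g_h\neq0$, so $0<h<r$. Because $\sum_kF_k(w_h)=\sum_kF_k(w_*)=1$, Equation~\eqref{eq:density} gives
$$\Big(\frac1A+\frac1B\Big)\big(\EE(X_{[e,w_h]})-\EE(X_{[e,w_*]})\big)=\sum_{k\neq h}\big(F_k(w_*)-F_k(w_h)\big)(g_h-g_k).$$
By Lemma~\ref{lem:fkg}, each term on the right is zero or has the sign of $g_h$, and the term with $k=0$ is nonzero. So (d) fails.
\end{proof}

\begin{Example}
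For $\lambda=(3,1,1)$ we get $g_1=-1/3$, $w_*=236145$, and $w_1=25314$. The proof predicts that $w_1$ has the smaller edge density. The values computed in \cite[\S5.1]{RTY} are $13/10$ for $w_*$ and $14/11$ for $w_1$.
\end{Example}

\section{CDE intervals that are not tCDE}\label{sec:counter}

Let $w$ be vexillary of shape $\lambda$, and let $f^\lambda$ count the standard Young tableaux of this shape. By \cite[Theorem 1.1(a) and \S3]{RTY},
\begin{equation}\label{eq:kerov}
\EE(Y_{[e,w]})=\sum_{k=0}^r(A-\alpha_k)\,\pi_k,\qquad \pi_k=\frac{f^{\lambda^{(k)}}}{(|\lambda|+1)f^\lambda},
\end{equation}
where $\lambda^{(k)}$ is $\lambda$ with its $k$th outside corner cell added. Let $\xi_0,\ldots,\xi_r$ be the contents (column minus row) of the outside corner cells, and $\eta_1,\ldots,\eta_r$ those of the removable cells. In Kerov's form \cite{Kerov}, the hook-length formula gives
$$\pi_k=\frac{\prod_l(\xi_k-\eta_l)}{\prod_{l\neq k}(\xi_k-\xi_l)}.$$

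Take integers $A,B\geq2$ and $1\leq\kappa\leq\min(A,B)$, and set $N=A+B-1-\kappa$. Start with the word $2\,3\cdots(N+1)$. Insert the letter $1$ after its first $A-1$ letters and the letter $N+2$ before its last $B-1$ letters, keeping $N+2$ to the left of $1$. The result $v_{A,B,\kappa}$ is indecomposable, and is vexillary of hook shape $(B,1^{A-1})$. This shape is balanced only when $A=B=2$.

\begin{Proposition}
For $(A,B)\neq(2,2)$, the interval $[e,v_{A,B,\kappa}]$ is not tCDE, and it is CDE if and only if
$$\kappa\,(A+B-1)=AB.$$
\end{Proposition}
\begin{proof}
The first assertion is Theorem~\ref{thm:vex}. An element of the interval is obtained from $2\,3\cdots(N+1)$ by placing $1$ in one of the first $A$ gaps and $N+2$ in one of the last $B$ gaps, where the two ends count as gaps. There are $\kappa$ gaps available to both, and in these the two letters can appear in either order. So there are $AB+\kappa$ elements. There are $\kappa$ edges swapping $1$ with $N+2$, a further $(A-1)B$ that move $1$, and a further $(B-1)A$ that move $N+2$. Hence
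$$\EE(X)=1+\frac{AB-A-B}{AB+\kappa}.$$
In \eqref{eq:kerov} we have $\xi=(-A,0,B)$ and $\eta=(1-A,B-1)$, so
$$\EE(Y)=\frac{A+B-1}{A+B}+\frac{(A-1)(B-1)}{AB}=1+\frac{(A+B-1)(AB-A-B)}{AB(A+B)}.$$
Since $AB\neq A+B$, these agree exactly when $(AB+\kappa)(A+B-1)=AB(A+B)$. This is the stated condition.
\end{proof}

Taking $B=(A-1)^2$ and $\kappa=A-1$ for $A\geq3$ gives infinitely many solutions. The first is $v_{3,4,2}=263145$, for which $\EE(X)=\EE(Y)=19/14$.

\begin{Proposition}
The dominant permutation $w\in\symm_{112}$ of shape $\lambda=(105^6,91^{15},6^{14})$ has $[e,w]$ CDE but not tCDE.
\end{Proposition}
\begin{proof}
The minimal line covers have types $(35,0)$, $(21,6)$, $(6,91)$, and $(0,105)$. Since $21/35+6/105\neq1$, the shape is not balanced, and the interval is not tCDE. Here $\xi=(-35,-15,85,105)$ and $\eta=(-29,70,99)$. This gives $\pi=(1005,2261,399,335)/4000$, and so
$$\EE(Y)=\frac{35\cdot1005+21\cdot2261+6\cdot399}{4000}=\frac{1701}{80}.$$

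Writing $[a,b]$ for the increasing run from $a$ to $b$, we have
$$w=[106,111]\ [92,105]\ 112\ \ [7,20]\ [1,6]\ [21,91].$$
A uniform element of $[e,w]$ is a uniform shuffle of two independent uniform linear extensions, one of the $21$ largest letters and one of the $91$ smallest.

In a uniform shuffle of words of lengths $n_1$ and $n_2$, a letter of the first word is immediately followed by a letter of the second $n_1n_2/(n_1+n_2)$ times on average. Two given consecutive letters of the $i$th word stay adjacent with probability $n_i/(n_1+n_2)$. Each of our two words is itself a uniform shuffle of increasing runs of lengths $6$ and $14$, followed by larger letters in increasing order. So each has $6\cdot14/20=21/5$ descents on average. Therefore
$$\EE(X)=\frac{21\cdot91}{112}+\Big(\frac{21}{112}+\frac{91}{112}\Big)\frac{21}{5}=\frac{1701}{80}.\qedhere$$
\end{proof}

\end{document}
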